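# A short proof of the truthful approximation schemes for related machines

Claude

*Autonomous unpublished manuscript*

**Abstract**

Epstein, Levin, and van Stee proved that scheduling on uniformly related machines has a deterministic monotone polynomial time approximation scheme (PTAS), with efficiently computable truthful payments. Their theorem covers the makespan, the minimum load, the $\ell_p$ norm, and sums of a well-behaved function of the loads. We give a short, self-contained proof of the whole theorem.

An exchange argument shows that, after a small change in the work of each machine, every prefix of the machines holds a constant number of intervals of the sorted job list. To keep the works sorted, we store one partition for each possible group of machines of similar work, and sort the stored parts. The algorithm finds the best chain in the resulting polynomial family of job sets, and a single lemma gives monotonicity for all objectives.

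## 1 Introduction

A basic question in algorithmic mechanism design is whether truthfulness makes an optimization problem harder to approximate. Epstein, Levin, and van Stee [7] showed that it does not for the standard load balancing problems on uniformly related machines. This paper gives a simpler proof of their theorem.

There are $m$ machines with positive speeds $s_1,\dots,s_m$, and a set $J=\{1,\dots,n\}$ of jobs with positive sizes $p_1,\dots,p_n$. A *schedule* is a partition $(S_1,\dots,S_m)$ of $J$ into possibly empty sets. Machine $i$ has *work* $W_i=\sum_{j\in S_i}p_j$ and *load* $L_i=W_i/s_i$.

The objectives are to minimize the *makespan* $\max_i L_i$, to maximize the *cover* $\min_i L_i$, and to minimize $\sum_i f(L_i)$ for a *well-behaved* function $f$. Such a function is non-negative, convex and strictly increasing on $[0,\infty)$, and satisfies $f((1+\delta)x)\le(1+O(\delta))f(x)$ for small $\delta>0$, uniformly in $x$. As in [7], an oracle supplies exact values of $f$. The choice $f(x)=x^p$ gives the $\ell_p$ norm of the loads.

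Each machine belongs to an agent, who alone knows its cost $1/s_i$ per unit of work. A mechanism collects bids for these costs, and chooses a schedule and payments. It is *truthful* if bidding the true cost always maximizes an agent's payment minus its cost. Archer and Tardos [3] showed that an algorithm admits truthful payments exactly when it is *monotone*: raising the speed of one machine never reduces its work. The theorem of [7] states that each objective above has a deterministic monotone PTAS with truthful payments computable in polynomial time, and that for the $\ell_p$ norm, $p$ may be part of the input. We prove this in Theorems 9 and 11.

A known way to obtain monotonicity is to optimize exactly, with fixed tie-breaking, over a set of schedules that does not depend on the speeds [1, 3, 6]. Dhangwatnotai et al. [6] used this idea to obtain randomized PTAS's that are truthful in expectation, and deterministic schemes with quasi-polynomial running time. Christodoulou and Kovács [4] gave the first deterministic monotone PTAS for the makespan. The remaining objectives were settled in [7], by constructing a speed-independent set of schedules that is rich enough and can be searched in polynomial time.

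That construction is the main difficulty. In [7] it passes through fractional schedules, magnitude vectors, bundles of jobs called alternative jobs, and a sorting procedure adapted from [4]. The states of the dynamic program then track seven consecutive magnitudes. We need none of these devices. They are replaced by one exchange procedure on integral schedules (Lemma 2) and a substitution argument (Theorem 6), which are the new parts of this paper. The exponent of the running time is $O(\frac1\varepsilon\log\frac1\varepsilon)$, as in [7].

**Other related work.** Non-monotone PTAS's for related machines are due to Hochbaum and Shmoys [10] and to Epstein and Sgall [8]. Monotone schemes for a fixed number of machines appear in [1, 9], and a monotone $(2+\varepsilon)$-approximation for the cover appears in [5]. We know of no simplification later than [7]; the recent account of related machines in [11] lists the schemes of [4, 6, 7].

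Several of our ingredients are borrowed. Layered graphs of cumulative job sets are used in [8]. Assigning jobs of similar size in a fixed order, while computing with their exact sizes, is from [4]. Trading a job for many much smaller ones occurs, in fractional form, in [7, Lemma 9]. We also follow [7] in letting the arcs of the graph enforce sorted works, and in splitting a change of speed into two kinds of steps. Our monotonicity lemma condenses the arguments of [3, 7]. Rounding the speeds, which we use only for the payments, appears in [2, 4]. Everything we use is proved below.

**Proof overview.** Order the machines by work, and consider the jobs on the first $i$ machines. Let $y$ be the largest size among these jobs that is at most $\varepsilon W_i$. If the jobs of size at most $\varepsilon y$ on the next machine have total size above $y$, we trade some of them for the job of size $y$ and repeat. Otherwise their total size is negligible, and we move them all to machine $i$. In the end the first $i$ machines hold all jobs of size at most $\varepsilon y$, and their other jobs lie in two windows of sizes, each of ratio $1/\varepsilon$. After reordering jobs of similar size, there are only polynomially many such sets.

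These changes may leave the works slightly unsorted, whereas monotonicity needs them sorted. We therefore divide the machines into groups of similar work, and replace the schedule of each group by one stored in advance. When the result is sorted, only three groups interleave at any point. The number of possible prefixes thus remains polynomial.

## 2 Preliminaries

We assume that $m\ge2$, that the input numbers are rational, and that $p_1\le\dots\le p_n$. For $A\subseteq J$ let $p(A)=\sum_{j\in A}p_j$, and let $P=p(J)$. Fix a small rational $\varepsilon\in(0,\frac14]$, and set
$$\lambda=\Big\lceil\log_{1+\varepsilon}\frac1\varepsilon\Big\rceil,\qquad \rho=\frac{(1+\varepsilon)^2}{1-3\varepsilon}=1+O(\varepsilon).$$
It suffices to achieve an approximation ratio of $1+O(\varepsilon)$.

For a schedule $S$, write $W_i^S=p(S_i)$. Its *prefixes* are the sets $A_i^S=S_1\cup\dots\cup S_i$ for $0\le i\le m$. It is *sorted* if $W_1^S\le\dots\le W_m^S$.

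Schedules $S$ and $T$ are *$\alpha$-close* if $W_i^S/\alpha\le W_i^T\le\alpha W_i^S$ for all $i$. Their makespans, covers and $\ell_p$ norms then differ by a factor of at most $\alpha$. If $\alpha=1+O(\varepsilon)$, their values of $\sum_i f(L_i)$ differ by a factor of $1+O(\varepsilon)$.

For $x\ge y\ge0$ and $0<s\le s'$ we have
$$f(x/s)-f(y/s)\ \ge\ f(x/s')-f(y/s'). \tag{1}$$
Indeed, $f$ is convex and increasing, and the interval $[y/s,x/s]$ is at least as long as $[y/s',x/s']$ and starts no earlier.

**Claim 1** *If $s_1\le\dots\le s_m$, then each objective has a sorted optimal schedule.*

**Proof.** Suppose that machines $i$ and $i+1$ have works $x>y$, and swap their job sets. By (1), $\sum_i f(L_i)$ does not increase. Both new loads lie between the old loads $y/s_{i+1}$ and $x/s_i$, so neither the makespan nor the cover gets worse. Finitely many such swaps sort an optimal schedule. ∎

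## 3 The existence of near-optimal admissible schedules

Speeds play no role in this section.

**Lemma 2** *Let $S$ be a sorted schedule with works $W_1,\dots,W_m$. There are a schedule $T$ and numbers $y_1,\dots,y_{m-1}\ge0$ with the following properties.*

1. *For $1\le i<m$, the prefix $A_i^T$ contains every job of size at most $\varepsilon y_i$. Each of its other jobs has its size in one of the windows $(\varepsilon y_i,y_i]$ and $(\varepsilon W_i,W_i]$.*
2. *For every machine $a$, we have $|W_a^T-W_a|\le3\varepsilon W_a+\varepsilon W_a^T$.*

**Proof.** We modify $S$ in rounds $i=m-1,m-2,\dots,1$. The numbers $W_a$ always denote the original works. Round $i$ repeats the following step.

Among the jobs of size at most $\varepsilon W_i$ currently on machines $1,\dots,i$, let $j$ be a largest one. Let $a$ be its machine, and let $y=p_j$. If there is no such job, let $y=0$. Let $D$ be the set of jobs of size at most $\varepsilon y$ on machine $i+1$.

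- If $p(D)\le y$, move $D$ to machine $i$, set $y_i=y$, and end the round.
- If $p(D)>y$, collect jobs of $D$ one at a time until their total size exceeds $y$. The sets $D^-$ and $D^+$ obtained just before and just after the last addition satisfy
$$(1-\varepsilon)y\le p(D^-)\le y\le p(D^+)\le(1+\varepsilon)y.$$
Exchange $j$ with $D^-$ if the current work of machine $a$ is at least $W_a$, and with $D^+$ otherwise.

We record two facts.

(a) *The value $y$ never increases.* Within round $i$, the jobs entering machines $1,\dots,i$ have size at most $\varepsilon y$. The next round examines fewer machines, with the threshold $\varepsilon W_{i-1}\le\varepsilon W_i$.

(b) *For $a<m$, machine $a$ holds only jobs of size at most $W_a$ up to and including the end of round $a$.* In each exchange during this time it receives jobs smaller than the one it gives away. At the end of round $a$ it receives jobs of size at most $\varepsilon y\le W_a$.

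By (a), a job that moves to machine $i+1$ in round $i$ is too large to belong to any later set $D$ of that round. Later rounds do not touch machine $i+1$, so the job stays there. Hence each round has at most $n$ exchanges. Let $T$ be the final schedule.

We prove the first property. The set $A_i^T$ is the content of machines $1,\dots,i$ at the end of round $i$. It has no job of size in $(y_i,\varepsilon W_i]$ by the choice of $y$, and no job larger than $W_i$ by (b). For each $h\ge i$, machine $h+1$ is left with no job of size at most $\varepsilon y_h$, and $y_h\ge y_i$ by (a). So all jobs of size at most $\varepsilon y_i$ are in $A_i^T$.

For the second property, we follow machine $a$ through three periods. (Machine $m$ has only the third, and machine 1 has only the first two.)

- In the exchanges of rounds $i\ge a$, its work stays in $[(1-\varepsilon)W_a,(1+\varepsilon)W_a]$. By (b), each exchange changes its work by at most $\varepsilon W_a$. The work cannot rise when it is at least $W_a$, and cannot fall when it is below $W_a$.
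- At the end of round $a$, it gains at most $y_a\le\varepsilon W_a$.
- In round $a-1$, an exchange that brings in a job $j$ changes its work by at most $\varepsilon p_j$. These jobs all stay, so the total change is at most $\varepsilon W_a^T$. At the end of the round it loses at most $y_{a-1}\le\varepsilon W_a$.

Adding these bounds proves the second property. ∎

**Definition 3** *An* interval *is a set of jobs with consecutive indices. A set of jobs is* simple *if it is a union of at most $2\lambda+3$ intervals. The family of simple sets, which includes $\emptyset$ and $J$, is denoted by $\mathcal F$.*

**Lemma 4** *Every sorted schedule $S$ is $\rho$-close to a schedule whose prefixes are all simple.*

**Proof.** Take $T$ from Lemma 2. Its second property gives
$$\frac{1-3\varepsilon}{1+\varepsilon}W_i^S\le W_i^T\le\frac{1+3\varepsilon}{1-\varepsilon}W_i^S\le\frac{1+\varepsilon}{1-3\varepsilon}W_i^S .$$
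Divide the jobs into *classes* according to the size ranges $[(1+\varepsilon)^c,(1+\varepsilon)^{c+1})$, $c\in\mathbb Z$. Redistribute each class over machines $1,\dots,m$ in order of job index, keeping the number of its jobs on every machine. Each work changes by a factor of at most $1+\varepsilon$, so the new schedule is $\rho$-close to $S$.

Fix $1\le i<m$. Each of the two windows meets the ranges of at most $\lambda+1$ classes. The new prefix contains an initial interval of each such class, which gives at most $2\lambda+2$ intervals. Any other class either has its range inside $(0,\varepsilon y_i]$ and is contained in $A_i^T$, or is disjoint from $A_i^T$. The redistribution preserves both situations, and the classes of the first kind together form one interval. ∎

It remains to restore the order of the works. For $k\in\mathbb Z$, let $I_k=[\rho^{k-1},\rho^{k+2})$. Call a tuple $(A,B,t,k)$ with $1\le t\le m$ *feasible* if there is a chain of simple sets
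$$A=C_0\subset C_1\subset\dots\subset C_t=B\qquad\text{with } p(C_h\setminus C_{h-1})\in I_k\text{ for }h=1,\dots,t.$$
For each feasible tuple, fix one such chain and list its $t$ differences in non-decreasing order of total size. This list is the *stored partition* of the tuple. A *head* is the empty set, or the union of an initial segment of a stored partition.

**Definition 5** *Let $\mathcal G$ be the family of all sets $A\cup H_1\cup H_2\cup H_3$, where $A$ is simple and $H_1,H_2,H_3$ are heads. A schedule is* admissible *if it is sorted and all its prefixes belong to $\mathcal G$.*

**Theorem 6** *Every sorted schedule $S$ is $\rho^2$-close to an admissible schedule.*

**Proof.** Let $T$ be the schedule given by Lemma 4. Machines that are empty in $S$ are also empty in $T$. Divide the other machines into groups, where group $k$ consists of those with $\rho^k\le W_i^S<\rho^{k+1}$.

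Since $S$ is sorted, a nonempty group $k$ consists of consecutive machines $g+1,\dots,g+t$. Their works in $T$ lie in $I_k$, so the prefixes of $T$ show that $(A_g^T,A_{g+t}^T,t,k)$ is feasible. Replace the job sets of these machines by the stored partition of this tuple, in its stored order. Doing so for all groups gives a schedule $U$. The works of group $k$ still lie in $I_k$, so $U$ is $\rho^2$-close to $S$.

Sort the sets of $U$ by total size, keeping the current order in case of ties, and call the result $S^*$. The first $i$ sets of $U$ each have total size at most $\rho^2W_i^S$, and the last $m-i+1$ each have total size at least $W_i^S/\rho^2$. The $i$th smallest total therefore lies between these bounds. Thus $S^*$ is $\rho^2$-close to $S$.

Consider a nonempty prefix $A_i^{S^*}$, and choose $k$ with $\rho^k\le W_i^{S^*}<\rho^{k+1}$.

- The sets of groups up to $k-2$ each have total size below $\rho^k$, so the prefix contains all of them. Their union is a prefix of $T$, and is therefore simple.
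- The sets of groups from $k+2$ on each have total size at least $\rho^{k+1}$, so the prefix contains none of them.
- Each of the groups $k-1$, $k$ and $k+1$ contributes a head, because sorting preserves the order within a group.

Hence $A_i^{S^*}\in\mathcal G$. ∎

## 4 A dynamic program for the best admissible schedule

**Lemma 7** *The family $\mathcal G$ has $m^{O(1)}(n+1)^{O(\lambda)}$ members. For fixed $\varepsilon$, it can be constructed in polynomial time from $m$ and the job sizes alone.*

**Proof.** Listing the endpoints of the intervals enumerates $\mathcal F$ and shows that $|\mathcal F|\le(n+1)^{4\lambda+6}$. If $(A,B,t,k)$ is feasible, then the average $p(B\setminus A)/t$ lies in $I_k$. This leaves at most three values of $k$ for each $(A,B,t)$, and hence at most $3m|\mathcal F|^2$ tuples to test.

To test a tuple, form the directed graph on $\mathcal F$ with an arc from $C$ to $C'$ whenever $C\subset C'$ and $p(C'\setminus C)\in I_k$. The required chains are the paths from $A$ to $B$ with exactly $t$ arcs. We find one, if it exists, by computing the vertices reachable from $A$ in exactly $1,2,\dots,t$ steps.

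There are at most $3m^2|\mathcal F|^2+1$ heads, so $|\mathcal G|=O(m^6|\mathcal F|^7)$. ∎

We now build a graph with $m$ layers. Each layer has a vertex $(A,B)$ for every pair $A\subseteq B$ of members of $\mathcal G$, except that we require $A=\emptyset$ in layer 1 and $B=J$ in layer $m$. There is an arc from $(A,B)$ to $(B,C)$ in the next layer whenever $p(B\setminus A)\le p(C\setminus B)$.

A vertex $(A,B)$ of layer $q$ stands for the choice $S_q=B\setminus A$. The paths from layer 1 to layer $m$ then correspond exactly to the admissible schedules. We number the vertices and order these paths lexicographically. Neither the graph nor this order depends on the speeds.

**The algorithm.** Place the machines in *positions* $1,\dots,m$ by non-decreasing speed, breaking ties by index. The load of a vertex $(A,B)$ in layer $q$ is $p(B\setminus A)$ divided by the speed in position $q$. Output the first path of optimal objective value, giving its $q$th set to the machine in position $q$.

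This takes polynomial time. For $\sum_i f(L_i)$, give a vertex of load $L$ the weight $f(L)$, and compute the minimum weight of a path from each vertex to the last layer. For the makespan or the cover, compute the optimal bottleneck value and delete all vertices whose load is worse than this value. The remaining paths through all layers are exactly the optimal ones. In each case, go through the layers in order, always taking the first vertex that permits an optimal completion.

## 5 Monotonicity proof

**Lemma 8** *Consider two non-decreasing speed vectors that differ only in position $q$, where the speeds are $s<s'$. Let $X$ and $Y$ be the schedules selected for $s$ and $s'$, respectively. Then $W_q^X\le W_q^Y$.*

**Proof.** Let $x=W_q^X$ and $y=W_q^Y$, and suppose that $x>y$. Let $c$ and $c'$ be the costs under the two speed vectors. For the covering problem, the cost is the negative of the cover. By optimality, $c(X)\le c(Y)$ and $c'(Y)\le c'(X)$. We show that
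$$c(X)-c'(X)\ \ge\ c(Y)-c'(Y). \tag{2}$$

For $\sum_i f(L_i)$, this is (1).

For the makespan, the left side of (2) is non-negative. Since $y/s<x/s\le c(X)\le c(Y)$, position $q$ does not attain the makespan of $Y$ at speed $s$. It does not attain it at speed $s'$ either, so the right side is zero.

For the cover, the right side of (2) is non-positive. Since $x/s'>y/s'\ge-c'(Y)\ge-c'(X)$, position $q$ does not attain the cover of $X$ at speed $s'$. It does not attain it at speed $s$ either, so the left side is zero.

By (2), we have $0\ge c(X)-c(Y)\ge c'(X)-c'(Y)\ge0$. Thus $X$ and $Y$ are both optimal for both speed vectors. The algorithm takes the first optimal path in a fixed order, so $X=Y$. This contradicts $x>y$. ∎

**Theorem 9** *The algorithm is a deterministic monotone PTAS for minimizing the makespan, for maximizing the cover, and for minimizing $\sum_i f(L_i)$ for any well-behaved $f$. With $f(x)=x^p$ it is a monotone PTAS for the $\ell_p$ norm, even when $p$ is part of the input.*

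**Proof.** By Claim 1 and Theorem 6, some admissible schedule is $\rho^2$-close to an optimal schedule, and the output is at least as good. The approximation ratio is therefore $1+O(\varepsilon)$. For the makespan, the cover and the $\ell_p$ norm it is at most $\rho^2$, whatever the value of $p$. The running time was bounded in Section 4.

An increase in the speed of a machine can be split into finitely many steps of two kinds. In the first kind, its speed grows and its position stays the same, so its work does not decrease by Lemma 8. In the second kind, it changes places with the machine in the next position, which has the same speed. The sorted speed vector is unchanged, so the same path is selected. Admissible schedules are sorted, so again its work does not decrease. ∎

## 6 Computing the payments

For a bid $b>0$, let $\hat b$ be the smallest integer power of $1+\varepsilon$ that is at least $b$. Given bids $b_1,\dots,b_m$, the mechanism runs the algorithm on the speeds $1/\hat b_1,\dots,1/\hat b_m$. Rounding changes every load of every schedule by a factor of at most $1+\varepsilon$, so the approximation ratio remains $1+O(\varepsilon)$.

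Fix an agent $i$ and the other bids, and let $w(u)$ be the work of agent $i$ when it bids $u$. By Theorem 9, $w$ is non-increasing. We use the payment of Archer and Tardos [3],
$$\pi_i=b_i\,w(b_i)-\int_0^{b_i}w(u)\,du. \tag{3}$$
If the true cost is $\theta$, the profit from bidding $\theta$ minus the profit from bidding $b$ equals $\int_\theta^b(w(u)-w(b))\,du$. This is non-negative because $w$ is non-increasing, so the mechanism is truthful.

To evaluate (3), let $\beta=\min_{h\ne i}\hat b_h$.

**Claim 10** *The work $w(u)$ is the same for all bids $u$ with $\hat u<\beta p_1/P$.*

**Proof.** For such bids machine $i$ is in position $m$. Its load is at most $\hat uP<\beta p_1$, while every other nonempty machine has load at least $\beta p_1$.

For the minimization objectives, the unique optimum therefore gives all jobs to machine $i$. This schedule is admissible, so $w(u)=P$.

The cover of a schedule $S$ is zero if one of the first $m-1$ positions is empty, and is $\hat uW_m^S$ otherwise. Changing $\hat u$ multiplies all these values by the same positive factor, so the same path is selected. ∎

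**Theorem 11** *For each objective of Theorem 9 and every fixed $\delta>0$, there is a deterministic truthful $(1+\delta)$-approximation mechanism whose schedule and payments are computed in polynomial time.*

**Proof.** Choose $\varepsilon$ small enough in terms of $\delta$. Only the integral in (3) remains to be computed. The function $w$ is constant on each interval $((1+\varepsilon)^{k-1},(1+\varepsilon)^k]$. By Claim 10, it is also constant on $(0,u_0]$, where $u_0=\beta p_1/((1+\varepsilon)P)$. The number of powers of $1+\varepsilon$ between $u_0$ and $b_i$ is polynomial in the input length, and so are their encoding lengths. The integral is thus a sum of polynomially many terms, each found by one run of the algorithm. ∎

**Remark 12** Any function of the other bids may be added to (3) without affecting truthfulness. For the minimization objectives, $w(u)=0$ when $\hat u>\beta P/p_1$, since giving all jobs to the fastest machine then beats every schedule that uses machine $i$. We can therefore also compute $\int_0^\infty w(u)\,du$ in polynomial time. Adding it to (3) ensures that a truthful agent never incurs a loss.
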